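# Exact nondispersive many-electron Trojan wave packets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every atom and positive ion, placed in suitable magnetic and circularly polarized fields, has exact normalizable states in which all of its electrons follow classical circular orbits without ever spreading or ionizing. The proof treats the three-dimensional Coulomb Hamiltonian with the Pauli principle. It applies at arbitrarily weak fields and gives the sharp threshold at which such a packet becomes the ground state in the rotating frame. For helium we also classify the rotating classical equilibria and determine their stability analytically. Besides the Langmuir configuration there is a second stable one, in which the two orbits have different radii. Without the magnetic field every helium equilibrium is unstable.

---

A periodic field can hold a Rydberg electron on a classical orbit and stop its wave packet from spreading [1]. In a circularly polarized (CP) field the packet sits at an equilibrium of the rotating frame, like a Trojan asteroid [2], and a magnetic field can be added to control the stability of that equilibrium [3]. Nondispersive one-electron packets have been produced in the laboratory [4].

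Less is known for several electrons. Kalinski, Hansen and Farrelly [5] showed that the two fields together can stabilize Langmuir's double-circle orbit [6] in helium. Their evidence was a numerical linear stability analysis and a diffusion Monte Carlo simulation. They concluded that this is the only stable three-dimensional configuration, and that its stability regions must be found numerically.

Later conference abstracts describe polygonal and layered configurations with more electrons [7]. The frozen-planet packets of driven helium [8], now computed in three dimensions [9], are resonances with finite lifetimes. So are the related many-electron giant dipole states in static crossed fields [10]. We know of no earlier existence proof for an exact Trojan packet of two or more electrons.

Here we give such a proof for any number of electrons. We first solve the classical stability problem for helium and find a stable configuration missed in Ref. [5] (statement A). We then construct nonlinearly stable chains of $N$ electrons (statement B). Our main result, statement C, is that these chains carry exact quantum states.

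Consider $N$ electrons and a fixed nucleus of charge $Z\ge N$. The CP field has amplitude $F>0$ and frequency $\Omega$. The magnetic field is normal to the plane of polarization and has cyclotron frequency $\Omega_c$. In atomic units and the dipole approximation, the rotating-frame Hamiltonian is

$$H=\sum_i\frac{\boldsymbol\pi_i^2}{2}+V,\qquad \boldsymbol\pi_i=\mathbf p_i+\frac b2\,\mathbf e_z\times\mathbf r_i, \tag{1}$$

with the zero-velocity surface

$$V=\sum_i\Big[\frac k2(x_i^2+y_i^2)-Fx_i-\frac Z{r_i}\Big]+\sum_{i<j}\frac1{r_{ij}}. \tag{2}$$

Here $b=\Omega_c-2\Omega$ and $k=\Omega(\Omega_c-\Omega)$. The spin Zeeman term commutes with $H$ and is omitted. We assume $k\ne0$ and define

$$f=F^3/k^2,\qquad R=F/k,\qquad D=F^2/2k .$$

For $k>0$ the fields create a trough of depth $D$ along the line $x=R$, $y=0$.

Equilibria are critical points of $V$. If $K$ is the Hessian there, small oscillations $\xi e^{\lambda t}$ obey

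$$(\lambda^2+b\lambda J+K)\,\xi=0, \tag{3}$$

where $J(\xi_x,\xi_y,\xi_z)=(\xi_y,-\xi_x,0)$ for each electron. We call an equilibrium *unstable* if some $\lambda$ has positive real part, and we use *stable* in the nonlinear sense of Lyapunov. A strict local minimum of $V$ is stable because $H$ is conserved.

In helium there are four types of equilibrium, which we count up to exchange of the electrons. The first three are those of Ref. [5]. Type I is the equilateral Langmuir triangle in the $xz$ plane. Type II is a transverse pair in the plane of polarization. Type III is collinear. Type IV is a tilted triangle in the $xz$ plane with $r_1\ne r_2$.

**(A)** *Let $N=Z=2$. Every equilibrium is of one of these types, and Types II and III are always unstable. Let $f_L=250\sqrt3/27\approx16.04$, and let $f_*\approx13.42$ be the minimum of Eq. (9) below. For $k>0$ the stable equilibria are:*

- *one Type I triangle if $f>f_L$;*
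- *two mirror-image Type IV triangles if $f_*<f<f_L$;*
- *none if $f<f_*$.*

*For $k<0$ Type IV is absent, and Type I has no exponentially growing mode if and only if all roots of the two cubics (5) are real and nonnegative. If $\Omega_c=0$, every equilibrium is unstable.*

To prove this, put $d=r_{12}$, $g=d^{-3}$ and $q_i=2/r_i^3$. With $x=(x_1,x_2)^T$, and likewise for $y$ and $z$, the equilibrium conditions are

$$(k+M)x=F\binom11,\quad (k+M)y=0,\quad Mz=0,\qquad M=\begin{pmatrix}q_1-g&g\\ g&q_2-g\end{pmatrix}. \tag{4}$$

*Type II.* Suppose $y\ne0$. Since $M$ is symmetric, the first two equations give $y_1=-y_2$, and then $q_1=q_2=q$ and $k=2g-q$. The eigenvalues of $M$ are $q$ and $-k$, so $z=0$. As $r_1=r_2$ and $F\neq0$, we also have $x_1=x_2$. The $z$ motion decouples and has Hessian $M$, so it is unstable if $k>0$.

For $k<0$ use the planar variables $\xi_\pm=(\delta x_1\pm\delta x_2,\ \delta y_1\mp\delta y_2)$. Equation (3) becomes $(\lambda^2+K_\pm)\xi_\pm+b\lambda J\xi_\mp=0$, with

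$$K_+=\mathrm{diag}(2g,6g)-3q\,\hat{\mathbf n}\hat{\mathbf n}^T,\qquad K_-=K_+-\mathrm{diag}(2g,4g),$$

where $\hat{\mathbf n}=\mathbf r_1/r_1$. Note that $\det K_+=6g(k-2q\hat n_x^2)<0$.

For real $\lambda$, a congruence of determinant one preserves $J$. We choose it to bring $\lambda^2+K_-$ to $\mathrm{diag}(\alpha_1,\alpha_2)$, with $\alpha_1\le\alpha_2$, and $K_+-K_-$ to $\sqrt8\,g$ times the identity. The characteristic determinant then has the factor

$$\alpha_1(\alpha_2+\sqrt8\,g)+b^2\lambda^2 .$$

This is continuous in $\lambda$, negative at $\lambda=0$ because $\det K_+<0$, and positive for large $\lambda$. Hence there is a growing mode.

*Type III.* Suppose $y=z=0$. The $x$, $y$ and $z$ blocks of $K$ are $k-2M$, $k+M$ and $M$. Each eigenvalue $\mu$ of $M$ therefore contributes the factor

$$(\lambda^2+\mu)\big[(\lambda^2+k-2\mu)(\lambda^2+k+\mu)+b^2\lambda^2\big].$$

Assume that there is no positive root. Then $0\le M\le k/2$ if $k>0$, and $0\le M\le-k$ if $k<0$.

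In either case the electrons lie on the same side of the nucleus. For $k<0$, the ordering $x_1>0>x_2$ would make $F=(k+M_{11})x_1+gx_2$ negative. For $k>0$ we have $g\le k/2$, so both coefficients are positive in the difference of the $x$ equations,

$$(k+M_{11}-g)x_1=(k+M_{22}-g)x_2 .$$

With $t=r_1/r_2<1$, this difference now reads $k=2g+q_1t(1+t)$, so $k>0$. The condition $M_{22}\ge0$ says $g\le t^3q_1$, or $2(1-t)^3\ge1$, and so $t<1/4$. The condition $M_{11}\le k/2$ then gives $2-t-t^2\le4t^3$, a contradiction.

*Types I and IV.* The remaining case is $y=0$, $z\neq0$. Then $\det M=0$, which means

$$2d^3=r_1^3+r_2^3,$$

and $M\ge0$. The sum of the $z$ equations shows that $\mathbf w=q_1\mathbf r_1+q_2\mathbf r_2$ lies along the $x$ axis. The Hessian splits into the $y$ block $k+M$ and a $4\times4$ block $K_\parallel$ for the $xz$ plane.

For $k>0$ the $y$ block is positive definite, so $K_\parallel>0$ implies stability. Conversely, a negative eigenvalue of $K_\parallel$ implies instability. Indeed, eliminating $\delta y$ from Eq. (3) leaves the symmetric matrix

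$$\lambda^2+K_\parallel+b^2\lambda^2(\lambda^2+k+M)^{-1},$$

whose last term acts on $\delta x$ only. Its lowest eigenvalue crosses zero at some $\lambda>0$.

If $r_1=r_2=a$, then $d=a$, and Eq. (4) gives $z_1=-z_2$, $x_1=x_2=\pm\sqrt3a/2$ and $F=(k+q)x_1$, with $q=2/a^3$. This is Type I. Put $\kappa=k/q$ and $X=-\lambda^2/q$. The modes that are even or odd under reflection in $z$ satisfy

$$(X-C)\big[(X-A)(X-B)-b^2X/q\big]-\tfrac{27}{16}(X-B)=0. \tag{5}$$

Here $A,B,C$ are the diagonal entries of $K/q$ in each sector, and $27/16$ is the square of the $xz$ entry:

$$(A,B,C)_{\rm even}=(\kappa-\tfrac54,\ \kappa+1,\ \tfrac94),\qquad (A,B,C)_{\rm odd}=(\kappa-\tfrac94,\ \kappa,\ \tfrac14). \tag{6}$$

The two $xz$ determinants are $9(\kappa-2)/4$ and $(\kappa-9)/4$. For $k>0$ the triangle is thus stable when $\kappa>9$ and unstable when $\kappa<9$. Since $f=\frac{3\sqrt3}{4}(\kappa+1)^3/\kappa^2$, the range $\kappa>9$ corresponds one-to-one to $f>f_L$.

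If $\Omega_c=0$, then $\kappa<0$ and $b^2/q=4|\kappa|$. The odd cubic becomes

$$(X-\tfrac14)(X-|\kappa|)^2+\tfrac94(X+|\kappa|)(X-1)=0 .$$

It has no real root above 1. Its roots have sum $2|\kappa|-2$ and product $|\kappa|(|\kappa|+9)/4$. If all were nonnegative, the sum would force $|\kappa|\ge1$ and the product would exceed 1, which is impossible. The magnetic field is therefore necessary.

Now let $r_1<r_2$, which is Type IV. A change of length scale preserves $f$ and the signature of $K$, so we set $r_1+r_2=1$. Then $\tau=r_1r_2=(1-2d^3)/3$. A triangle exists for $1/2<d<d_0$, where $d_0\in(3/5,2/3)$ solves $8d^3=3d^2+1$. Define

$$\begin{aligned}G&=3d-1-d^3, & P&=2d^6+6d^4+d^3+6d-1,\\ S&=2d^3+6d-1, & Y&=16d^9-18d^8+42d^6-18d^5+1,\end{aligned}$$

and $L=16d^6-9d^5-d^3+1$. All five are positive on $[1/2,2/3]$, and $PL+9d^5SG=SY$. From $2\,\mathbf r_1\cdot\mathbf r_2=1-2\tau-d^2$ we obtain

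$$\begin{aligned}(\mathbf r_2-\mathbf r_1)\cdot\mathbf w&=\frac{2(r_2-r_1)d^2G}{3\tau^3}, & (\mathbf r_1+\mathbf r_2)\cdot\mathbf w&=\frac{2L}{9\tau^3},\\ (q_1\mathbf r_1-q_2\mathbf r_2)\cdot\mathbf w&=\frac{4(r_2-r_1)(1-2\tau)}{\tau^4}, & |\mathbf w|^2&=\frac{4d^2S}{3\tau^4}.\end{aligned} \tag{7}$$

The difference of the $x$ equations, $(k-2g)(x_2-x_1)=q_1x_1-q_2x_2$, fixes $k$. Their sum shows that $\mathbf w$ points along $+x$ and fixes $F$:

$$k=\frac{2P}{3\tau d^3G}>0,\qquad F=\frac{\sqrt{S/3}\;Y}{9\tau^2d^4G}. \tag{8}$$

Each $d\in(1/2,d_0)$ thus gives an equilibrium, with

$$f(d)=\frac{(S/3)^{3/2}\,Y^3}{324\,\tau^4d^6\,G\,P^2}. \tag{9}$$

As $d\to1/2$ this family joins Type I at $\kappa=9$.

We next show that $\ln f$ is strictly convex on $[1/2,2/3]$. The second derivatives of its terms are bounded below as follows.

| Term | Lower bound | Reason |
|---|---|---|
| $-4\ln\tau$ | $48$ | smallest at $d=1/2$ |
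| $-6\ln d$ | $27/2$ | smallest at $d=2/3$ |
| $-\ln G$ | $0$ | $G$ is concave |
| $\frac32\ln S$ | $-50/3$ | $S''>0$ and $0<S'/S\le10/3$ |
| $-2\ln P$ | $-192/5$ | $P''<48$ and $P>5/2$ |
| $3\ln Y$ | $0$ | $Y'/Y<9<Y''/Y'$ |

For the last row write $Y'=18d^4v$, with $v=8d^4-8d^3+14d-5$. On the interval, $0<v<4$ and $v'\ge12$, so $Y''/Y'=4/d+v'/v>9$. Hence $Y'-9Y$ increases. It is negative at $d=2/3$, where $Y'<13$ and $Y>2$, and so it is negative throughout.

The six bounds add to more than 6. The derivative $(\ln f)'$ equals $-41/5$ at $d=1/2$ and is positive at $d=3/5$. So $f$ falls from $f_L$ to a single minimum $f_*$, at $d_*\approx0.543$, and then rises.

It remains to find the signature of $K_\parallel$. Fix $k$ and regard $F$ as a fifth unknown in the four $xz$ equations. Given $r_1/r_2$, we solved them successively for the shape, the orientation, the length scale and $F$, each time with a nonzero derivative. Their $4\times5$ Jacobian therefore has rank four. Its kernel is spanned by the tangent to the family, and also by the vector of its signed $4\times4$ minors. Comparing the $F$ components shows that $\det K_\parallel$ is $f'(d)$ times a continuous nonvanishing function.

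Now take a small ball around the Type I configuration with $\kappa=9$. For $f$ just above $f_L$ it contains one equilibrium, which has $\det K_\parallel>0$. For $f$ just below $f_L$ it contains Type I, with negative determinant, and two mirror-image Type IV points. The Brouwer degree of $\nabla V$ is the same in both cases, so these two points have positive determinant. Three eigenvalues are positive by continuity from Eq. (6), and hence all four are. Type IV is therefore stable for $1/2<d<d_*$ and unstable for $d_*<d<d_0$. This proves A. Along the stable branch $r_1/r_2$ falls from 1 to about $0.53$.

We turn to more electrons, and take $k>0$ from now on. Write

$$\mathbf r_i=R\,\mathbf s_i,\qquad \mathbf s_i=\mathbf e_x+\mathbf u_i+\zeta_i\mathbf e_z,$$

with $\mathbf u_i$ in the $xy$ plane. The Coulomb energy of $m$ electrons on the axis of the trough, attracted by a charge $Q$ at the origin, is $U/R$, where

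$$U(\zeta)=-\sum_{i=1}^m\frac{Q}{\sqrt{1+\zeta_i^2}}+\sum_{i<j}\frac1{|\zeta_i-\zeta_j|}. \tag{10}$$

We call a global minimizer of $U$ a *chain*, and denote the minimum by $U_*$.

**(B)** *If $Q\ge m$, chains exist and are finite in number, and every minimizing sequence has a subsequence converging to one. For $m=N$, $Q=Z$ and all large $f$, each chain gives a stable equilibrium of Eq. (1), which tends to it in the scaled coordinates as $f\to\infty$.*

Existence follows from a classical version of Zhislin's binding argument [11]. Let $U^{(j)}$ be the infimum for $j\le m$ electrons, with $U^{(0)}=0$, and suppose that $U^{(j-1)}$ is attained. Adding an electron at a large distance $\ell$ changes the energy by $-(Q-j+1)/\ell+O(\ell^{-2})$, so $U^{(j)}<U^{(j-1)}$. A sequence in which an electron escapes has lower limit at least $U^{(j-1)}$, and collisions cost infinite energy. Minimizing sequences therefore have convergent subsequences, which completes the induction.

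For finiteness we use a sign property familiar from Frenkel–Kontorova chains [12]. At a minimizer the Hessian of $U$ is positive semidefinite and all its off-diagonal entries are negative. By the Perron–Frobenius theorem, its kernel is either trivial or spanned by one vector with positive entries. In the first case the minimizer is isolated. In the second, the implicit function theorem places all nearby critical points on an analytic arc tangent to that vector. Since $U$ is analytic, either the minimizer is isolated or the whole arc consists of minimizers.

The nonisolated minimizers form a compact set. At a point of this set where $\sum\zeta_i$ is largest, the arc would increase $\sum\zeta_i$ further. The set is therefore empty, and the chains are finite in number.

Finally,

$$R(V+ND)=\frac f2\sum_i|\mathbf u_i|^2+W,\qquad W=-\sum_i\frac Z{|\mathbf s_i|}+\sum_{i<j}\frac1{|\mathbf s_i-\mathbf s_j|}.$$

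Near a chain and for large $f$, this is strictly convex in the $\mathbf u_i$. Minimizing over them gives a function analytic in $(\zeta,1/f)$ that equals $U$ at $1/f=0$. For large $f$, its minimizers in a small closed ball about the chain lie in the interior, and its mixed second derivatives are still negative. The preceding argument shows that these minimizers are isolated. They are thus strict local minima of $V$, which proves B.

For $m=Q=2$ the chain is unique up to exchange. It satisfies $Mz=0$ with $x_1=x_2$, so $(\mathbf r_2-\mathbf r_1)\cdot\mathbf w=0$. Equation (7) then forces $r_1=r_2$, which is the Langmuir triangle.

Classical stability does not by itself give a quantum bound state, since one electron can tunnel to the nucleus and eject another. What matters is how the depth $D$ compares with the binding energies of the atom. Let $E_j$ be the ground-state energy of the field-free ion with $j$ electrons, with $E_0=0$. We assume that

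$$E_j+jD\quad(0\le j\le N)\quad\text{is smallest at a single value } j=n<N. \tag{11}$$

This holds for all but finitely many $D$ above the first ionization energy $E_{N-1}-E_N$. Since $E_j\ge-jZ^2/2$, with equality for $j=1$, it holds with $n=0$ exactly when $D>Z^2/2$, that is, when

$$F^2>Z^2\,\Omega(\Omega_c-\Omega). \tag{12}$$

We fix $D$ and $\Omega/\Omega_c\in(0,1)$ and let $R\to\infty$. This is a weak-field limit, because $F$, $\Omega$ and $\Omega_c$ are all proportional to $1/R$. Let $\mathcal C$ be the finite set of scaled configurations with any $n$ electrons at the origin and the other $m=N-n$ on a chain for $Q=Z-n$. Let $\Delta$ be the distance from $(\mathbf s_1,\dots,\mathbf s_N)$ to $\mathcal C$. The operator $H$ acts on antisymmetric wave functions with spin.

**(C)** *Let $Z\ge N$ and assume (11). For each $\delta>0$ there is a $c>0$ such that the following hold for all sufficiently large $R$.*

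*(i) The bottom $E$ of the spectrum of $H$ is an isolated eigenvalue of finite multiplicity. Each of its normalized eigenfunctions $\psi$ satisfies*

$$\mathrm{Prob}(\Delta\ge\delta)\le e^{-c\sqrt R}.$$

*(ii) Any initial state with $\langle H\rangle\le E+\epsilon/R$ satisfies $\mathrm{Prob}(\Delta\ge\delta)\le[\epsilon+o(1)]/c$ at all times. The term $o(1)$ vanishes as $R\to\infty$ and is independent of the state and of time.*

In the laboratory frame, $e^{-iEt}e^{-i\Omega tL_z}\psi$ solves the time-dependent Schrödinger equation exactly, and its density rotates rigidly forever. Above the threshold (12) all $N$ electrons are on the circular orbits. Below it, whenever (11) holds, $n\ge1$ of them stay at the nucleus and the rest orbit this core. The threshold is therefore sharp.

The proof uses the localization method of semiclassical analysis [13,14] and Agmon's weighted estimate [15]. Both parts will follow from the operator inequality

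$$R(H-E)\ \ge\ c\,\mathbf 1_{\{\Delta\ge\delta\}}-o(1). \tag{13}$$

To derive it, put $h=R^{-1/2}$ and write

$$\mathcal H=R(H+ND)=\sum_i\Big(T_i+e_0-\frac{h^2}2\partial_{\zeta_i}^2\Big)+W,\qquad T_i+e_0=R\Big(\frac{\boldsymbol\pi_{i\perp}^2}2+D|\mathbf u_i|^2\Big).$$

The constant $e_0=R\Omega_c/2$ does not depend on $R$. After removal of the phase $e^{-ibRy_i/2}$, and in the variable $\mathbf u_i/h$, the operator $T_i$ is a two-dimensional oscillator that is also independent of $R$. Its lowest eigenvalue is zero, and its frequencies $R\Omega$ and $R(\Omega_c-\Omega)$ are positive for $0<\Omega<\Omega_c$.

Fix a small $\eta>0$ and cover the space of each electron by three regions:

- the ball $|\mathbf s|<\eta$;
- the tube $|\mathbf u|<\eta$;
- the exterior, where $|\mathbf s|>\eta/2$ and $|\mathbf u|>\eta/2$.

Choose smooth cutoffs for these regions, with bounded gradients, whose squares add to one. Let $\chi_\alpha$ run over their $3^N$ products. The IMS formula [13] states that

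$$\mathcal H=\sum_\alpha\chi_\alpha\mathcal H\chi_\alpha-\frac{h^2}2\sum_\alpha|\nabla\chi_\alpha|^2 .$$

At fixed $\eta$ the last term is $O(h^2)$.

Let $\mathcal E_j$ be the lowest eigenvalue of the $j$-electron version of $\mathcal H$ in the ball, with Dirichlet conditions and antisymmetry, and let $\mathcal E_0=0$. In the ball the vector potential is $O(\eta)$, because $bR$ is fixed. Hence

$$(1-\eta)\mathbf p^2-O(\eta)\le\boldsymbol\pi^2\le(1+\eta)\mathbf p^2+O(\eta),\qquad D|\mathbf u|^2=D+O(\eta).$$

Multiplying the kinetic energy by $1\pm\eta$ divides $E_j$ by the same factor. The unscaled radius $\eta R$ of the ball tends to infinity. It follows that

$$\mathcal E_j/R=E_j+jD+O(\eta)+o(1). \tag{14}$$

Consider a term $\chi_\alpha$ that puts $j$ electrons in the ball. The localized function is still antisymmetric in these electrons, so they contribute at least $\mathcal E_j$. Drop all other repulsions. An electron in the tube then contributes at least $-2Z$, and one in the exterior at least $DR\eta^2/4-2Z/\eta$. By (11) and (14), for small $\eta$ the total exceeds $\mathcal E_n$ by a positive multiple of $R$, unless exactly $n$ electrons are in the ball and the other $m$ are in the tube.

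In that remaining case $\mathcal H\ge\mathcal E_n+me_0+W'$, where $W'$ collects the Coulomb terms that involve a tube electron. Take any sequence of such configurations, with $\eta\to0$, along which $W'$ is bounded above. The attraction in the tube is bounded, so the tube electrons stay apart, and therefore $W'-U(\zeta)\to0$. By B there is a $c>0$ such that $U\ge U_*+c$ at distance $\delta/2$ or more from the chains. Consequently

$$W'\ge U_*+c\,\mathbf 1_{\{\Delta\ge\delta\}}-\varepsilon(\eta),$$

where $\varepsilon(\eta)\to0$ as $\eta\to0$. Summing over $\alpha$ gives

$$\mathcal H\ge\mathcal E_n+me_0+U_*+c\,\mathbf 1_{\{\Delta\ge\delta\}}-\varepsilon(\eta)-o(1). \tag{15}$$

For the matching upper bound, take the antisymmetrized product of the $n$-electron Dirichlet ground state with $m$ orbitals. Each orbital is the ground state of $T_i$, cut off to the tube, times a bump of width $h^{1/2}$ in $\zeta$ centered on one site of a chain. The supports are disjoint, so there are no exchange terms between the factors. The energy is

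$$\mathcal E_n+me_0+U_*+O(\eta)+o(1).$$

The core energy $\mathcal E_n$ cancels exactly between this bound and (15). Letting $R\to\infty$ and then $\eta\to0$ proves (13).

Part (ii) follows from (13) and conservation of $\langle H\rangle$. For part (i), add $c\,\mathbf 1_{\{\Delta<\delta\}}$ to both sides of (13). This function is bounded and has bounded support, so it does not change the essential spectrum. The essential spectrum of $R(H-E)$ therefore lies above $c/2$, and $E$ is a discrete eigenvalue.

For a normalized eigenfunction $\psi$ and any real, bounded, permutation-symmetric Lipschitz function $\gamma$, we have the identity

$$\langle\gamma\psi,\,R(H-E)\,\gamma\psi\rangle=\frac{h^2}2\|\psi\nabla\gamma\|^2. \tag{16}$$

Choose $\gamma=e^{\sqrt c\,\theta/2h}-1$, with $\theta=\min\{\max(\Delta-\delta,0),\delta\}$. Then $\gamma$ vanishes for $\Delta\le\delta$, and $h^2|\nabla\gamma|^2\le c(\gamma+1)^2/4$. Equations (13) and (16) give

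$$\frac c2\|\gamma\psi\|^2\le\frac c4\big(\|\gamma\psi\|^2+1\big),$$

so $\|\gamma\psi\|\le1$. Thus $\mathrm{Prob}(\Delta\ge2\delta)\le(e^{\sqrt c\,\delta/2h}-1)^{-2}$. Renaming $\delta$ and decreasing $c$ completes the proof of C.

For helium with $D>2$ we can also find the wave function. On $z_1>z_2$, and up to a spin factor, every ground state approaches in norm the Gaussian

$$\psi\propto\exp\Big\{-\sum_{i=1}^2\Big[\frac{\Omega_c}4\big((x_i-R)^2+y_i^2\big)+\frac{ibR}2y_i\Big]-\frac{\sqrt q}8\big[(z_1+z_2)^2+3(z_1-z_2-a)^2\big]\Big\}, \tag{17}$$

where $a=2R/\sqrt3$ and $q=2/a^3$. Relative to the orbit radius, its widths are of order $R^{-1/2}$ across the magnetic field and $R^{-1/4}$ along it.

To see this, use C and (16) to cut $\psi$ off to a neighborhood of the chain, at an exponentially small cost in energy. There, expand $W$ to first order in the $\mathbf u_i$ at fixed $\zeta$. Each $\mathbf u_i$ is $h$ times a linear combination of the ladder operators of $T_i$. Completing the square therefore bounds the linear term and the quadratic remainder below by $-\frac12(T_1+T_2)-O(h^2)$. Hence

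$$\mathcal H-2e_0\ge\tfrac12(T_1+T_2)-\tfrac12h^2\nabla_\zeta^2+U(\zeta)-O(h^2).$$

Extend $U$ outside the neighborhood to a smooth confining potential with the same single minimum, which is nondegenerate by the entries $C$ in Eq. (6). For such a potential, each low eigenvalue of $-\frac12h^2\nabla^2+U$ agrees with its harmonic approximation up to $o(h)$ [14]. The operator on the right thus has a gap of order $h$ above its lowest level. The expectation of $\mathcal H-2e_0$ in the cut-off Gaussian (17) is within $o(h)$ of that level, so the same is true for $\psi$. Both therefore converge to the ground state of the operator on the right, which proves (17).

We have not shown that the chain is unique for $m\ge3$. If there are several, an exact eigenstate may be a superposition of them. Each chain separately still carries a packet for an exponentially long time, as follows.

Impose Dirichlet conditions on a small neighborhood of one point of $\mathcal C$ and its permutations. The same two bounds give (13) for the restricted operator, with its own ground energy $E'$. Its ground state $\psi$ is then exponentially small away from the center. So is $\boldsymbol\pi_i\psi$, by (16) with a cutoff for $\gamma$, since the kinetic energy is at most $2H$ plus a constant. Cutting $\psi$ off smoothly inside the boundary gives a state $\psi'$ with $\|(H-E')\psi'\|\le e^{-c\sqrt R}$. Apart from a phase, this state changes by at most $|t|e^{-c\sqrt R}$ in time $t$.

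The last argument also applies to any strict local minimum of $V$ in the Rydberg limit, where $R\to\infty$ with $f$ and $\Omega/\Omega_c$ fixed. There the local form of (13) follows from $H\ge V$ and a trial bump of width $h^{1/2}$, with a phase that cancels the vector potential at its center. The stable Type IV triangles therefore carry exponentially long-lived quantum packets too.

In conclusion, every atom and positive ion described by Eq. (1) has exact nondispersive wave packets involving all of its electrons. In the weak-field limit they become the rotating-frame ground state at the threshold (12). For helium with $\Omega=\Omega_c/2$, a magnetic field of 5 T corresponds to a drive at 70 GHz, a threshold amplitude of about 110 kV/cm and a radius of about 10 μm. These figures only indicate the scales, since our proof gives no explicit value of $R$ beyond which C holds. Nuclear motion, radiation and corrections to the dipole approximation lie outside the model, as they do in Ref. [5].
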